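\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\oE}{\vec E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Spanning tight trees forced by large codegree]{Spanning tight trees forced by large codegree:\\ the logarithmic error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $k\geq 3$ and $\Delta$ we show that minimum codegree $n/2+O(\log n)$ forces an $n$-vertex $k$-uniform hypergraph to contain every spanning tight tree of maximum degree at most $\Delta$, and that a logarithmic term is necessary when $\Delta\geq 3k-2$.
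This sharpens the bound $n/2+o(n)$ of Pavez-Sign\'e, Sanhueza-Matamala, and Stein, and carries a theorem of Csaba, Levitt, Nagy-Gy\"orgy, and Szemer\'edi over from graphs to all uniformities.
\end{abstract}

\keywords{hypergraphs, spanning trees, codegree, absorption}
\subjclass[2020]{05C65 (primary), 05C05, 05C35 (secondary)}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H=(V,E)$ consists of a vertex set $V$ and a family $E$ of $k$-element subsets of~$V$, called edges.
For a set $S$ of $k-1$ vertices, $N(S)$ is the set of all $v$ with $S\cup\{v\}\in E$, and the \emph{minimum codegree} $\delta_{k-1}(H)$ is the least size of such a neighbourhood.
The \emph{degree} of a vertex is the number of edges containing it, and $\Delta(H)$ is the maximum degree.
We write $H[U]$ for the $k$-graph induced on $U$ and $H-W$ for $H[V\setminus W]$.

A $k$-graph is a \emph{tight tree} if it can be built from a single edge by repeatedly adding a new vertex $v$ and an edge $S\cup\{v\}$, where $S$ consists of $k-1$ vertices of an earlier edge.
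For $k=2$ these are the usual trees.
Confirming a conjecture of Bollob\'as, Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} showed that $n$-vertex graphs of minimum degree $(1/2+o(1))n$ contain all spanning trees of bounded degree.
Csaba, Levitt, Nagy-Gy\"orgy, and Szemer\'edi~\cite{CLNS} later found that the threshold is $n/2+\Theta(\log n)$.

For hypergraphs, R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS08} proved that minimum codegree $(1/2+o(1))n$ forces a tight Hamiltonian cycle.
For $k=3$ and large $n$ they also obtained the exact bound~\cite{RRS11}, which had been conjectured by Katona and Kierstead~\cite{KK}.
An exact result for all $k$ has been announced by Lang, Letzter, Ranganathan, and Sanhueza-Matamala (see~\cite{LWZZ}).
Asymptotic degree conditions for spanning loose trees and expansions of trees appear in~\cite{PP,CL,RSSWZ}.
For tight trees the best bound so far is due to Pavez-Sign\'e, Sanhueza-Matamala, and Stein~\cite{PSS}.

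\begin{theorem}\label{thm:PSS}
For all $k,\Delta\geq 2$, $\gamma>0$, and sufficiently large $n$, every $n$-vertex $k$-graph~$H$ with $\delta_{k-1}(H)\geq(1/2+\gamma)n$ contains every $n$-vertex tight tree $T$ with $\Delta(T)\leq\Delta$. \qed
\end{theorem}

A parity construction in~\cite{PSS} gives a lower bound of the form $n/2-O(1)$.
The following example shows that, in contrast with Hamiltonian cycles, no constant can replace $\gamma n$.
It combines that construction with ternary trees, which give the lower bound for graphs in~\cite{CLNS}.

Let $k\geq3$, let $n$ be large, and put $N=\lfloor n/k\rfloor$.
Let $\Theta$ be a rooted tree on $N$ nodes in which the proper descendants of every node are split as evenly as possible among three, possibly empty, subtrees.
If $y$ has depth $j$, then the size $N_y$ of the subtree rooted at $y$ satisfies $|N_y-N/3^j|\leq2$.
Take $k$ vertices $z_1,\dots,z_k$ for every node $z$.
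The vertices of the root form an edge, and for every child $y$ of a node $z$ we add the edges
\begin{equation}\label{eq:chain}
\{y_1,\dots,y_i,z_{i+1},\dots,z_k\},\qquad i=1,\dots,k.
\end{equation}
Finally, give one leaf a further child, for which only the first $n-kN$ of these vertices and edges are added.
The result is an $n$-vertex tight tree $T$ with $\Delta(T)\leq 3k-2$.

For the host, split $n$ vertices into sets $A$, $B$, $W$ such that $|A|=|B|$ and $w=|W|$ lies between $\frac{\log n}{10k}$ and $\frac{\log n}{10k}+2$.
Let $\chi=1$ on $A$ and $\chi=-1$ on $B$.
Put $r=1$ for odd $k$ and $r=2$ for even $k$.
A $k$-set is an edge of $H$ if it meets $W$ or if its $\chi$-sum is congruent to $r$ modulo $4$.
Then $\delta_{k-1}(H)\geq (n+w)/2-k+1$.

Suppose that $T\subset H$.
For $z\in\Theta$ let $x(z)=r$ if some $z_i$ lies in $W$, and $x(z)=\sum_i\chi(z_i)$ otherwise.
Thus $x(z)\equiv r\pmod 4$ and $|x(z)|\leq k$, while $|A|=|B|$ gives $|\sum_zx(z)|\leq 2kw+k$.
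Two edges that avoid $W$ and share $k-1$ vertices have the same $\chi$-sum.
By~\eqref{eq:chain}, at most $4w$ nodes $y$ therefore satisfy $x(y)\neq x(y^-)$, where $y^-$ is the parent of $y$.
Dividing the identity
\[
\sum_z x(z)=x(\mathrm{root})N+\sum_{y\neq\mathrm{root}}\bigl(x(y)-x(y^-)\bigr)N_y
\]
by $2rN$, we obtain integers $a_j$ with $\sum_j|a_j|\leq q:=4kw$ such that $\sum_ja_j3^{-j}$ is within $O(\log n/n)$ of $\frac12+\mathbb Z$.
Now go through the indices from the largest one down to $1$, write $a_j=3b+d$ with $|d|\leq1$, and carry $b$ to $a_{j-1}$.
This does not increase $\sum_j|a_j|$.
Hence $\sum_ja_j3^{-j}$ differs from an integer by at most $3^{-1}+\dots+3^{-q}=(1-3^{-q})/2$.
As $3^{-q}\geq n^{-1/2}$, this is a contradiction.

We prove that this example has the right order of magnitude.

\begin{theorem}[Main Result]\label{thm:main}
For all integers $k\geq3$ and $\Delta\geq1$ there are $C$ and $n_0$ such that every $k$-graph $H$ on $n\geq n_0$ vertices with
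\[
\delta_{k-1}(H)\geq\frac n2+C\log n
\]
contains every $n$-vertex tight tree $T$ with $\Delta(T)\leq\Delta$.
If $\Delta\geq3k-2$, then this fails with $C=1/(25k)$ for all sufficiently large $n$.
\end{theorem}

In our proof the value $n/2$ serves only to guarantee connectivity.
An \emph{ordered edge} of~$H$ is a $k$-tuple $e=(e(1),\dots,e(k))$ whose entries form an edge, and $\oE(H)$ is the set of all ordered edges.
Two of them are \emph{adjacent} if they differ in exactly one coordinate.
We call $H$ \emph{strongly connected} if the resulting graph on $\oE(H)$ is connected, and \emph{strongly $s$-connected} if $H-W$ is strongly connected whenever $|W|\leq s$.
The first part of Theorem~\ref{thm:main} is a consequence of the next two statements.

\begin{proposition}\label{prop:dirac}
Let $s>0$ and let $n$ be large in terms of $k$.
Every $n$-vertex $k$-graph~$H$ with $\delta_{k-1}(H)\geq n/2+s$ is strongly $s$-connected.
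\end{proposition}

\begin{theorem}[Connected Hosts]\label{thm:connected}
For all $k\geq3$, $\Delta\geq1$, and $\gamma>0$ there are $C$ and $n_0$ such that every strongly $(C\log n)$-connected $k$-graph $H$ on $n\geq n_0$ vertices with
\[
\delta_{k-1}(H)\geq\Bigl(\frac1k+\gamma\Bigr)n
\]
contains every $n$-vertex tight tree $T$ with $\Delta(T)\leq\Delta$.
\end{theorem}

Both hypotheses of Theorem~\ref{thm:connected} are essentially best possible.
For the connectivity, apply Proposition~\ref{prop:dirac} to the example above.
For the codegree, take all $k$-sets that meet a fixed set of $\lfloor(1/k-\gamma)n\rfloor$ vertices.
This $k$-graph is strongly $\Omega(n)$-connected, but has no spanning tight path.

Section~\ref{sec:overview} contains the proof of Proposition~\ref{prop:dirac} and reduces Theorem~\ref{thm:connected} to three lemmas.
These are proved in Sections~\ref{sec:connect}--\ref{sec:absorb}.

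\section{Overview}\label{sec:overview}

From now on $k\geq3$ and $\Delta\geq k$ are fixed, all constants may depend on them, and all tight trees are $k$-uniform with maximum degree at most $\Delta$.
We write $a\gg b$ if $b>0$ is chosen sufficiently small in terms of $a$ and the constants chosen before.
In set operations an ordered edge stands for the set of its entries.

\begin{proof}[Proof of Proposition~\ref{prop:dirac}]
Deleting at most $s$ vertices leaves a $k$-graph $G$ whose minimum codegree exceeds half its order.
The link graph of every $(k-2)$-set in $G$ is then connected and contains a triangle, so its bipartite double cover is connected.
Hence any two ordered edges of $G$ that agree in $k-2$ coordinates lie in the same component.

Now let $e,f\in\oE(G)$.
Replacing the entries of $f$ one at a time, we may assume that $e\cap f=\varnothing$.
For $i=1,\dots,k-2$ choose an ordered edge that begins with $f(1),\dots,f(i),e(i+1),\dots,e(k-1)$.
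These form a sequence from $e$ to $f$ in which consecutive members agree in $k-2$ coordinates.
\end{proof}

Let $T$ be a tight tree.
Joining each edge added in its construction to the earlier edge used in that step, we obtain a tree $\tau$, the \emph{skeleton} of $T$, whose \emph{nodes} are the edges of $T$.
The nodes containing a given vertex form a subtree of $\tau$.
Moreover, $\tau$ has maximum degree at most $2\Delta$, because every neighbour of a node $f$ contains one of any two vertices of $f$.
Every subtree $\sigma$ of $\tau$ is the skeleton of a tight tree with $|\sigma|+k-1$ vertices, and by an \emph{embedding of $\sigma$} we mean an embedding of this tight tree.
A node outside $\sigma$ but adjacent to it brings exactly one new vertex.
So an embedding extends to this node as soon as a certain neighbourhood $N(S)$ contains an unused vertex.
We call such extensions \emph{greedy}.
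We also fix a colouring of $V(T)$ by $[k]$ in which every edge receives all colours, and use it to view the nodes as ordered edges.

A word $\omega=c_1\dots c_\ell$ over $[k]$ is \emph{admissible} if any $\Delta$ consecutive letters include every element of $[k]$.
An \emph{$\omega$-path} from $e_0$ to $e_\ell$ is a sequence $e_0,\dots,e_\ell$ of ordered edges in which $e_t$ arises from $e_{t-1}$ by replacing the entry in coordinate $c_t$ with a vertex outside $e_0\cup\dots\cup e_{t-1}$.
It has $\ell+k$ vertices, and its reverse is a path for the reversed word.
Every path in $\tau$ is an $\omega$-path in $T$ for some word $\omega$, which is admissible since $\Delta(T)\leq\Delta$.

The connecting lemmas in~\cite{RRS08,PSS} rely on a linear surplus in the codegree.
Our main tool needs only constant connectivity.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
For every $\alpha>0$ there are integers $D\geq2\Delta$ and $s$ such that for large $n$ every strongly $s$-connected $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\geq\alpha n$ has the following property.
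For all disjoint $e,f\in\oE(H)$ and every admissible word $\omega$ of length between $D$ and $2D$ there is an $\omega$-path from $e$ to $f$.
\end{lemma}

With a bounded number of connections we shall be able to halve the part of the tree that is not yet embedded.
Logarithmically many such steps leave a bounded remainder.

\begin{lemma}[Covering Lemma]\label{lem:cover}
For every $\gamma>0$ there are $C$ and $m$ such that the following is true for large $n$.
Let $H$ be a strongly $(C\log n)$-connected $n$-vertex $k$-graph with $\delta_{k-1}(H)\geq(1/k+\gamma)n$, let $\tau$ be the skeleton of an $n$-vertex tight tree, and let $f\in\tau$ and $e\in\oE(H)$.
Then some subtree of $\tau$ that contains $f$ and misses at most $m$ nodes has an embedding into $H$ that maps $f$ to $e$.
\end{lemma}

The remainder is handled by the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi (see~\cite{RRS08}), with an absorber of logarithmic size.

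\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
For every $m$ there is $C$ such that the following is true for large $n$.
Let $H$ be a strongly $(C\log n)$-connected $n$-vertex $k$-graph with $\delta_{k-1}(H)\geq n/k$, and let $\tau$ be the skeleton of an $n$-vertex tight tree.
Then $\tau$ is the union of two subtrees $\sigma$ and $\sigma'$ with a single common node $f$, where $|\sigma|\leq C\log n$, and there are an embedding $\phi$ of $\sigma$ into $H$ with image $U$ and disjoint sets $A_1,\dots,A_m\subset U\setminus\phi(f)$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:hit} every $A_i$ meets $N(S)$ for every $(k-1)$-set $S\subset V(H)$,
\item\label{it:swap} for all $j\leq m$, all $a_1\in A_1,\dots,a_j\in A_j$, and all distinct $x_1,\dots,x_j\notin U$, some embedding of $\sigma$ agrees with $\phi$ on $f$ and has image
\[
(U\setminus\{a_1,\dots,a_j\})\cup\{x_1,\dots,x_j\}.
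\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $C_1$ and $m$ be given by Lemma~\ref{lem:cover} for $\gamma/2$, let $C_2$ be given by Lemma~\ref{lem:absorb} for $m$, and put $C=C_1+C_2$.
Apply Lemma~\ref{lem:absorb} and let $H'=H-(U\setminus\phi(f))$.
The tight tree with skeleton $\sigma'$ has as many vertices as $H'$.
By Lemma~\ref{lem:cover} we can embed all but $j\leq m$ nodes of $\sigma'$ into $H'$, with $f$ mapped to $\phi(f)$.
This leaves exactly $j$ vertices $x_1,\dots,x_j$ of $H'$ unused.
By~\ref{it:hit} we can complete the embedding of $\sigma'$ greedily in $H$, sending the $i$th new vertex to some $a_i\in A_i$.
Together with the embedding of $\sigma$ provided by~\ref{it:swap}, this is an embedding of $T$.
\end{proof}

\section{Proof of the Connecting Lemma}\label{sec:connect}

Let $H=(V,E)$ have $n$ vertices.
For $c\in[k]$, the \emph{$c$-line} through $e\in\oE(H)$ consists of the ordered edges that agree with $e$ outside coordinate $c$.
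A set $X\subset\oE(H)$ is \emph{$r$-thick in direction~$c$} if every $c$-line that meets $X$ contains at least $r$ members of $X$, and \emph{$r$-thick} if this holds in all directions.
Repeatedly deleting the members on a line that violates this condition shows that
\begin{equation}\label{eq:thick}
\text{every $X\subset\oE(H)$ has an $r$-thick subset $X'$ with $|X\setminus X'|\leq krn^{k-1}$.}
\end{equation}
In the same way, if the members of $X$ agree on a set $J\subsetneq[k]$ of coordinates, then deleting at most $krn^{k-|J|-1}$ of them makes $X$ $r$-thick in all directions outside $J$.
Inside a $\sqrt n$-thick set, paths of bounded length can be extended forwards and backwards with new vertices that avoid any given bounded set.

Once a word $c_1c_2\dots$ is fixed, a $(c_{a+1}\dots c_b)$-path is called an \emph{$[a,b]$-path}, and we say that it runs from time $a$ to time $b$.
For $a=b$ it is a single ordered edge.
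An $[a,t]$-path ending in $g$ and a $[t,b]$-path starting in $g$ combine to an $[a,b]$-path if they share no vertex outside~$g$.

We first cross a single cut.
The difficulty is that a walk in $\oE(H)$ may repeat vertices and need not follow the prescribed word.

\begin{lemma}\label{lem:cross}
Let $L=(2k+1)\Delta$.
For every $\alpha>0$ there is $\eta>0$ such that the following is true for large $n$.
Let $H$ be a strongly connected $n$-vertex $k$-graph with $\delta_{k-1}(H)\geq\alpha n$, and let $X,Y\subset\oE(H)$ be non-empty with $|\oE(H)\setminus(X\cup Y)|\leq\eta n^k$.
Then for every admissible word $c_1\dots c_L$ there is an $[a,b]$-path from $X$ to $Y$ for some $0\leq a\leq b\leq L$.
\end{lemma}

\begin{proof}
Let $\eta=\frac12(\alpha/3k)^k$ and suppose that there is no such path.
For $0\leq j\leq k$ put
\[
\eta_j=(3k/\alpha)^j\eta,\qquad I_j=[j\Delta,L-j\Delta],\qquad s_j=(k+1-j)(L+k).
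\]
Let $X_j$ be the set of all $g\in\oE(H)$ such that, for every $t\in I_j$ and every $W\subset V$ with $|W|\leq s_j$, some $[a,t]$-path from $X$ to $g$ avoids $W\setminus g$.
Define $Y_j$ likewise with $[t,b]$-paths from $g$ to $Y$.
Note that $X\subset X_j$ and $Y\subset Y_j$.
Moreover,
\begin{equation}\label{eq:nopath}
\text{there is no $[t,t']$-path from $X_j$ to $Y_j$ with $t,t'\in I_j$.}
\end{equation}
Indeed, since $s_j\geq L+k$, such a path could be extended first backwards to $X$ and then forwards to $Y$.

We prove the following statement by induction on $j$.
\begin{enumerate}
\item[$(*)$] For every $j$-set $J\subset[k]$ and every $x\in V^J$, at most $\eta_jn^{k-j}$ of the ordered edges extending $x$ lie outside $X_j\cup Y_j$.
\end{enumerate}
The case $j=0$ holds by assumption.
Let $j\geq1$ and let $E_x$ be the set of ordered edges extending $x$.
Call a line \emph{$X$-rich} if it contains at least $\alpha n/4$ members of $X_{j-1}$, and define \emph{$Y$-rich} likewise.
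A line that is neither has at least $\alpha n/2$ members outside $X_{j-1}\cup Y_{j-1}$.
For $c\in J$, the $c$-lines through distinct members of $E_x$ are disjoint, and all their members extend the restriction of $x$ to $J\setminus\{c\}$.
By induction, for all but at most $(2k/\alpha)\eta_{j-1}n^{k-j}$ members $g\in E_x$ we can therefore choose a map $p\colon J\to\{X,Y\}$ such that the $c$-line through $g$ is $p(c)$-rich for every $c\in J$.

Sort these $g$ into classes according to $p$.
If $j<k$, make each class $\sqrt n$-thick in all directions outside $J$ by deleting $o(n^{k-j})$ members.
Altogether we have discarded at most $\eta_jn^{k-j}$ members of $E_x$.
So it suffices to show that each remaining non-empty class $K$ lies in $X_j\cup Y_j$.

Suppose that the map $p$ of $K$ is not constant.
The interval $I_{j-1}$ has length at least $2\Delta$ and the word is admissible.
Hence there are $t<t'$ with $t-1,t'\in I_{j-1}$ such that $c_t,c_{t'}\in J$, $p(c_t)=X$, $p(c_{t'})=Y$, and no letter strictly between positions $t$ and $t'$ lies in $J$.
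By thickness $K$ contains a $[t,t'-1]$-path.
Using new vertices, we can prepend a member of $X_{j-1}$ from the $c_t$-line of its first edge and append a member of $Y_{j-1}$ from the $c_{t'}$-line of its last edge.
This contradicts~\eqref{eq:nopath}.

So $p$ is constant, say with value $X$.
Let $g\in K$, $t\in I_j$, and $|W|\leq s_j$.
Let $t'\leq t$ be maximal with $c_{t'}\in J$.
Then $t'>t-\Delta$, so $t'-1\in I_{j-1}$.
Going backwards from $g$, build a $[t',t]$-path in $K$ and prepend some $g'\in X_{j-1}$, choosing all new vertices outside $W$.
The resulting path $P$ satisfies $|W\cup V(P)|\leq s_{j-1}$.
Applying the definition of $X_{j-1}$ to $g'$ and $W\cup V(P)$, we extend $P$ to a path from $X$ to $g$ that avoids $W\setminus g$.
Thus $K\subset X_j$.
If $p$ has value $Y$, the same argument run forwards gives $K\subset Y_j$.
This proves $(*)$.

Since $\eta_k<1$, the case $j=k$ says that $X_k\cup Y_k=\oE(H)$.
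Both sets are non-empty, and by~\eqref{eq:nopath} they are disjoint.
As $H$ is strongly connected, some $g\in X_k$ and $h\in Y_k$ lie on a common $c$-line.
There is a $t$ with $t-1,t\in I_k$ and $c_t=c$, and then $g,h$ is a $[t-1,t]$-path, contrary to~\eqref{eq:nopath}.
\end{proof}

We now use many disjoint crossings to enlarge the set of ordered edges that can be reached from $e$.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Let $L$ and $\eta$ be as in Lemma~\ref{lem:cross} for $\alpha/2$.
Choose $\xi>0$ such that $k\xi<\min\{\eta/2,(\alpha/2)^\Delta\}$, and set
\begin{gather*}
\zeta=(\xi/2)^{L+\Delta},\qquad N=\lceil5/\zeta\rceil,\qquad t_i=\Delta+i(L+\Delta),\qquad D=t_N+\Delta,\\
q_i=(N+1-i)(2D+k),\qquad M=\lceil4q_0/\zeta\rceil,\qquad s=M(L+k)+k.
\end{gather*}
Let $\omega=c_1\dots c_\ell$ and $H'=H-e$.
For $0\leq i\leq N$ let $R_i$ be the set of all $g\in\oE(H')$ such that, for every $W\subset V(H')$ with $|W|\leq q_i$, some $[0,t_i]$-path from $e$ to $g$ avoids $W\setminus g$.
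By~\eqref{eq:thick} there is a $\sqrt n$-thick set $X_i\subset R_i$ with $|R_i\setminus X_i|=o(n^k)$.

We shall use the following count twice.
Suppose we are given at least $\zeta n^d$ continuations of some path by $d$ steps, where $\Delta\leq d\leq L+\Delta$.
A continuation is determined by its $d$ new vertices, $k$ of which form its last edge.
So each ordered edge ends at most $n^{d-k}$ continuations, and at least $\zeta n^k/2$ ordered edges end at least $\zeta n^{d-k}/2$ of them.
Call these edges \emph{popular}.
If $h$ is popular and $|W|\leq q_0$, then at most $dq_0n^{d-k-1}$ continuations ending in $h$ have a new vertex in $W\setminus h$, so some continuation ending in $h$ has none.
Applied to the at least $(\alpha n/2)^\Delta$ continuations of $e$ by $\Delta$ steps, this gives $|R_0|\geq\zeta n^k/2$, and so $X_0\neq\varnothing$.

Suppose that $i<N$, $X_i\neq\varnothing$, and $|\oE(H')\setminus X_i|>k\xi n^k$.
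We claim that
\begin{equation}\label{eq:growth}
|X_{i+1}|\geq|X_i|+\zeta n^k/5.
\end{equation}
By~\eqref{eq:thick} there is a non-empty $\xi n$-thick set $Y\subset\oE(H')\setminus X_i$ such that $X_i\cup Y$ misses at most $k\xi n^k$ members of $\oE(H')$.
Being thick, both $X_i$ and $Y$ have members that avoid any given bounded set.
We can thus apply Lemma~\ref{lem:cross} $M$ times, each time after deleting from $H'$ the paths already found.
This yields vertex-disjoint paths $P_1,\dots,P_M$ from $X_i$ to $Y$, each running within the time interval $[t_i,t_i+L]$.
If $P_j$ ends at time $t_{i+1}-d$, then it has at least $(\xi n/2)^d\geq\zeta n^d$ continuations inside $Y$ up to time $t_{i+1}$.
Let $Y_j\subset Y$ be the set of their popular ends.
At least $(\zeta/2-q_0/M)n^k\geq\zeta n^k/4$ ordered edges lie in more than $q_0$ of the sets~$Y_j$.

Let $h$ be such an edge and let $|W|\leq q_{i+1}$.
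There is a $j$ with $h\in Y_j$ and $V(P_j)\cap W=\varnothing$.
Continue $P_j$ to $h$ avoiding $W\setminus h$, and extend it backwards inside $X_i$ to time $t_i$ avoiding $W$.
The path $P$ so obtained satisfies $|W\cup V(P)|\leq q_i$.
By the definition of $R_i$ it extends to a path from $e$ that avoids $W\setminus h$.
Hence $h\in R_{i+1}$.
Going backwards inside $X_i$ from time $t_{i+1}$ to time $t_i$ shows in the same way that $X_i\subset R_{i+1}$.
This proves~\eqref{eq:growth}.

Since $|X_N|\leq n^k$, it follows that $|\oE(H')\setminus X_i|\leq k\xi n^k$ for some $i<N$.
In $H'$ there are at least $(\alpha n/2)^\Delta$ $[\ell-\Delta,\ell]$-paths ending in $f$, and they have at least $(\alpha/2)^\Delta n^k>k\xi n^k$ different first edges.
So one of them starts in $X_i$.
We extend it backwards inside $X_i$ to time $t_i$ and then, as it has at most $2D+k\leq q_i$ vertices, to an $\omega$-path from $e$.
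\end{proof}

\section{Proof of the Covering Lemma}\label{sec:cover}

We first explain how to preserve strong connectivity when passing to a subset.
Next we embed almost spanning trees into hosts of constant connectivity, and finally we iterate this embedding.
The \emph{density} of a set $F\subset V^j$ in $R\subset V$ is $|F\cap R^j|/|R|^j$.

\begin{lemma}\label{lem:sample}
Let $\lambda>0$, let $R\subset V$ be a set of sufficiently large size $r$, and let $r'$ be an integer with $\lambda r\leq r'\leq(1-\lambda)r$.
Given at most $r^k$ subsets of $V$ or of $V^k$, we can split $R$ into parts of sizes $r'$ and $r-r'$ so that the density of each given set in either part differs from its density in $R$ by at most $r^{-1/3}$.
\end{lemma}

\begin{proof}
Split $R$ uniformly at random.
The expected densities are within $O(1/r)$ of those in $R$, and exchanging two vertices changes a density by $O(1/r)$.
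By Azuma's inequality for random permutations (see~\cite{McD}), each requirement fails with probability $\exp(-\Omega(r^{1/3}))$.
\end{proof}

A random subset may miss all vertices responsible for connectivity, so we set some of them aside.
Put $\rho=(2k)^{-k}$ and let $H$ be an $n$-vertex $k$-graph.
For a set $B\subset V(H)$ with a distinguished ordered edge $b\subset B$, let $Z(B)$ be the set of all $h\in\oE(H)$ that do not lie in the component of $b$ in $\oE(H[B\cup h])$.
We call $B$ an \emph{anchor} if $|Z(B)|\leq\rho n^k$.

\begin{lemma}\label{lem:anchor}
There is a constant $K$ such that the following statements hold for large $n$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:exists} If $\delta_{k-1}(H)\geq n/k$, $|W|\leq\sqrt n$, and $H-W$ is strongly connected, then $H$ has an anchor of size at most $K$ that is disjoint from $W$.
\item\label{it:use} Let $B$ be an anchor and let $R$ be a set with $|R|\geq K$ in which $Z(B)$ has density at most $2\rho$.
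If $U\supset B$ and every $(k-1)$-subset of $U$ has at least $|R|/k$ neighbours in $R\cap U$, then $H[U]$ is strongly connected.
\end{enumerate}
\end{lemma}

\begin{proof}
For disjoint ordered edges $g$ and $h$, say that $h$ \emph{follows} $g$ if
\[
(h(1),\dots,h(i),g(i+1),\dots,g(k))\in\oE(H)\qquad\text{for all }i\in[k].
\]
In this case $g$ and $h$ are joined by a walk of length $k$ in $\oE(H[g\cup h])$.

For~\ref{it:exists} we work in $H-W$.
Choosing entries one at a time, we see that every ordered edge follows, and is followed by, at least $\rho n^k$ others.
In particular, every ball of radius $k$ in the connected graph on $\oE(H-W)$ has at least $\rho n^k$ members, so this graph has diameter at most $(2k+1)/\rho$.
Fix $M$ with $(1-\rho)^M\leq\rho/2$.
A random choice gives ordered edges $g_1,\dots,g_M$ such that at most $\rho n^k/2$ members of $\oE(H-W)$ follow none of them.
Let $b=g_1$, and let $B$ consist of the vertices used by shortest walks from $g_1$ to $g_2,\dots,g_M$.
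Then $B$ has bounded size.
It is an anchor of $H$, because only $o(n^k)$ ordered edges meet $W$.

For~\ref{it:use}, every $g\in\oE(H[U])$ is followed by at least $(|R|/k-2k)^k>2\rho|R|^k$ ordered edges inside $R\cap U$.
One of them lies outside $Z(B)$, so $g$ is in the component of $b$ in $\oE(H[U])$.
\end{proof}

As in~\cite{PSS}, most of the tree will be placed in tuples obtained from the weak regularity lemma~\cite{Chung}, which reads as follows.
For all $\eps'>0$ and $t_0$ there is $t_1$ such that every sufficiently large $n$-vertex $k$-graph has a partition $V_0,V_1,\dots,V_t$ with $t_0\leq t\leq t_1$, $|V_0|\leq\eps'n$, and $|V_1|=\dots=|V_t|$, in which all but at most $\eps't^k$ of the $k$-sets of classes from $V_1,\dots,V_t$ are \emph{regular}.
Here $k$ classes are regular if the edge density between them changes by at most $\eps'$ whenever each class is replaced by a subset of relative size at least $\eps'$.

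\begin{lemma}\label{lem:cells}
For all $\gamma,\eps>0$ there is $\beta>0$ such that every sufficiently large $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\geq(1/k+\gamma)n$ has disjoint vertex sets $V_{i,c}$ $(i\in[p]$, $c\in[k])$ of a common size $u\geq\beta n$ with the following properties.
They cover at least $(1-\eps)n$ vertices, and for every $i$ and all $V'_c\subset V_{i,c}$ with $|V'_c|\geq\eps u$ the set $V'_1\times\dots\times V'_k$ contains at least $\beta n^k$ ordered edges.
\end{lemma}

\begin{proof}
Apply the regularity lemma with $\gamma,\eps\gg\theta\gg d\gg\eps'\gg1/t_0$.
The reduced $k$-graph on $[t]$ has as its edges the regular $k$-sets of density at least $d$.
All but at most $2dn^k$ edges of $H$ run across an edge of the reduced $k$-graph.
Take a minimum fractional vertex cover $w\colon[t]\to[0,1]$ of the reduced $k$-graph.
Give the vertices of $V_i$ weight $w(i)$ and those of $V_0$ weight $1$.

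Order $V(H)$ by weight, let $A$ consist of the $\lceil\theta n\rceil$ lightest vertices, and let $F$ consist of the $\lfloor n/k\rfloor$ heaviest.
Let $a$ be the largest weight in $A$ and $b$ the smallest weight in $F$.
At least $\binom{|A|}{k-1}\gamma n/k>2dn^k$ edges consist of $k-1$ vertices of $A$ and one more vertex outside $F$.
Hence $(k-1)a+b\geq1$, and the total weight is at least
\[
b|F|+a(n-|F|-|A|)\geq n/k-2\theta n.
\]
Thus $|V_1|\sum_iw(i)\geq n/k-3\theta n$.
By duality the reduced $k$-graph has a fractional matching of size $\sum_iw(i)$, and a basic solution gives positive weight to at most $t$ edges.
Let $u=\lfloor\theta|V_1|\rfloor$.
For each edge of weight $x$, cut $\lfloor x|V_1|/u\rfloor$ $k$-tuples of $u$-sets out of its classes, keeping all these sets disjoint.
They cover at least $n-3k\theta n-ktu\geq(1-\eps)n$ vertices.
Since $\eps u\geq\eps'|V_1|$, regularity gives at least $(d-\eps')(\eps u)^k$ ordered edges in $V_1'\times\dots\times V_k'$.
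\end{proof}

Lemma~\ref{lem:connect} steers one path of the skeleton, but gives no control over the branches that leave this path.
In the next proof we deal with this by steering the largest remaining branch again and again.

\begin{lemma}\label{lem:almost}
For all $\gamma,\eps>0$ there is $s$ such that the following is true for large $n$.
Let $H$ be a strongly $s$-connected $n$-vertex $k$-graph with $\delta_{k-1}(H)\geq(1/k+\gamma)n$, let $\tau$ be the skeleton of a tight tree with at most $(1-\eps)n$ vertices, and let $f\in\tau$ and $e\in\oE(H)$.
Then some embedding of $\tau$ into $H$ maps $f$ to $e$.
\end{lemma}

\begin{proof}
We may assume that $\eps\leq\gamma$.
Let $D$ and $s'$ be given by Lemma~\ref{lem:connect} for $\alpha=1/(2k)$, and choose
\[
\gamma,\eps\gg\eps_1\gg\beta\gg\mu\gg1/M\gg1/N\gg1/s.
\]
By Lemma~\ref{lem:anchor}\ref{it:exists} there are $MND+s'+1$ disjoint anchors of size at most $K$ that avoid $e$.
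By Lemma~\ref{lem:sample} there is a set $R$ of size $\lceil\eps n/4\rceil$ in which every $N(S)$ has density at least $1/k+\gamma/2$ and, for each of our anchors $B$, the set $Z(B)$ has density at most $2\rho$.
Let $R^+$ be the union of $R$ and the anchors.

Apply Lemma~\ref{lem:cells} with $\gamma/2$ and $\eps_1$ to $H-(R^+\cup e)$, and call the resulting sets \emph{cells}.
They have size $u\geq\beta n$ and cover at least $(1-\eps/2)n$ vertices.
Subsets of size at least $\eps_1u$ of the $k$ cells of a tuple always span at least $\beta n^k$ crossing edges.
We shall ensure that within each tuple the numbers of unused vertices in the cells differ by at most $2\mu n\leq\eps_1u$.
Then there is always a tuple in which every cell has at least $\eps_1u$ unused vertices, since otherwise at least $(1-2\eps_1)(1-\eps/2)n>(1-\eps)n$ vertices would be in use.

Root $\tau$ at $f$.
As $\tau$ has bounded degree, it can be partitioned into at most $M$ subtrees with at most $\mu n$ nodes each, one of which is $\{f\}$.
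We put $\phi(f)=e$ and extend $\phi$ to the other parts from the top down.
Each part $\pi$ is treated in at most $N$ rounds, each of which uses at most $D$ vertices of $R^+$.
Once at most $\eps_1n/M$ nodes of $\pi$ remain, we embed them greedily into $R$, avoiding the anchors.
Throughout, therefore, at most $\eps_1n+O(1)$ vertices of $R$ are used, which makes the greedy steps possible, and at least $s'+1$ anchors are untouched.

We now describe a round.
Take a largest component of the unembedded part of $\pi$, say with $x$ nodes.
Let $f_1$ be its top node and let $f_0$ be the parent of $f_1$, which is already embedded.
Continue downwards to $f_2,\dots,f_D$, always choosing a child with the most descendants in $\pi$.
Provided that $x\geq(4\Delta)^D$, this is possible, and the subtree $\pi'$ formed by $f_D$ and its descendants in $\pi$ has at least $x/(4\Delta)^D$ nodes.

Choose a tuple in which every cell has at least $\eps_1u$ unused vertices.
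Assign the colours to its cells so that larger colour classes of $\pi'$ go to cells with more unused vertices.
Since $\pi'$ has at most $2\mu n$ vertices, this preserves the required balance.
By~\eqref{eq:thick}, the unused parts of the cells, in this order, span a non-empty $(\beta n/2k)$-thick set $Y$ of ordered edges.
Pick $h\in Y$, and let $U$ consist of $\phi(f_0)$, $h$, and the unused vertices of $R^+$.
Then $\delta_{k-1}(H[U])\geq|U|/(2k)$, and $H[U]$ is strongly $s'$-connected by Lemma~\ref{lem:anchor}\ref{it:use}.
So Lemma~\ref{lem:connect} lets us embed $f_1,\dots,f_D$ into $H[U]$ with $\phi(f_D)=h$.
As $\beta n/2k>2\mu n$, we can then embed the rest of $\pi'$ greedily with all nodes mapped into $Y$.
This ends the round.

It remains to bound the number of rounds.
A round creates at most $2\Delta D$ new components, so there are at most $2\Delta Dj$ components at the start of the $j$th round for $\pi$.
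For $j\leq N$ this gives $x=\Omega(n)$, and the number of unembedded nodes of $\pi$ is multiplied by at most $1-\kappa/j$, where $1/\kappa=2\Delta D(4\Delta)^D$.
Since the harmonic series diverges, the choice of $N$ ensures that $\prod_{j\leq N}(1-\kappa/j)\leq\eps_1/M$.
Hence $N$ rounds suffice.
\end{proof}

We iterate Lemma~\ref{lem:almost} along a sequence of nested sets, in the manner of iterative absorption (see, for example,~\cite{BKLO}).

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\eps=\gamma/10$, and let $s$ be given by Lemma~\ref{lem:almost} for $\gamma/2$ and $\eps/(6\Delta)$.
Then choose $m$ and $C$ sufficiently large.

Root $\tau$ at $f_0=f$.
We define nodes $f_0,\dots,f_\ell$ and write $n_i$ for the number of proper descendants of $f_i$, so that $n_0=n-k$.
If $n_i>m$, walk down from $f_i$, always to a child with the most descendants, and let $f_{i+1}$ be the first node with at most $n_i/2$ proper descendants.
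Then $n_i/(5\Delta)\leq n_{i+1}\leq n_i/2$.
We stop when $n_\ell\leq m$, and note that $\ell-i\leq\log_2n_i$.
By Lemma~\ref{lem:anchor}\ref{it:exists} and the connectivity of $H$, we can choose families $\cB_0,\dots,\cB_{\ell-1}$ of $s+1$ anchors each, all of size at most $K$, pairwise disjoint, and disjoint from $e$.

For $i=0,\dots,\ell$ we construct an embedding $\phi$ of all nodes except the proper descendants of $f_i$, together with a set $R_i$ of $\lfloor(1-\eps)n_i\rfloor$ unused vertices.
Let $U_i$ consist of $\phi(f_i)$ and the $n_i$ unused vertices.
We require that
\begin{enumerate}[label=\upshape(\Roman*)]
\item\label{it:I} for every $(k-1)$-set $S\subset U_i$, the density of $N(S)$ in $R_i$ is at least $1/k+\gamma-n_i^{-1/4}$,
\item\label{it:II} every $B\in\cB_j$ with $j\geq i$ is unused and disjoint from $R_i$, and $Z(B)$ has density at most $\rho+n_i^{-1/4}$ in $R_i$.
\end{enumerate}
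For $i=0$ put $\phi(f)=e$ and apply Lemma~\ref{lem:sample} to the $n-O(\log n)$ vertices outside $e$ and the anchors.

Suppose that stage $i<\ell$ is complete.
Conditions~\ref{it:I} and~\ref{it:II} concern at most $|R_i|^k$ sets, and $n_i^{-1/4}+|R_i|^{-1/3}\leq n_{i+1}^{-1/4}$.
So Lemma~\ref{lem:sample} splits $R_i$ into a set $R_{i+1}$ of the required size and a set $R'$, such that all these density bounds hold in both parts with error term $n_{i+1}^{-1/4}$.
Obtain $U$ from $U_i$ by removing $R_{i+1}$ and the anchors in $\cB_j$ for all $j>i$.
Then
\[
n_i\geq|U|\geq n_i+k-(1-\eps)n_{i+1}-(s+1)K\log_2n_i\geq(n_i-n_{i+1}+k)+\frac{\eps n_i}{6\Delta}.
\]
Moreover, $R'\subset U$ and $|U\setminus R'|\leq|U_i\setminus R_i|\leq3\eps|U|$.
It follows that $\delta_{k-1}(H[U])\geq(1/k+\gamma/2)|U|$.
After the deletion of any $s$ vertices, $U$ still contains an anchor from $\cB_i$.
Hence Lemma~\ref{lem:anchor}\ref{it:use}, applied with $R'$, shows that $H[U]$ is strongly $s$-connected.

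The subtree rooted at $f_i$, without the proper descendants of $f_{i+1}$, spans $n_i-n_{i+1}+k\leq(1-\frac{\eps}{6\Delta})|U|$ vertices.
By Lemma~\ref{lem:almost} we can extend $\phi$ to this subtree inside $H[U]$.
This completes stage $i+1$, and stage $\ell$ gives the desired embedding.
\end{proof}

\section{Proof of the Absorbing Lemma}\label{sec:absorb}

Fix $m$, let $H=(V,E)$ be as in Lemma~\ref{lem:absorb}, and let $D$ be given by Lemma~\ref{lem:connect} for $\alpha=1/(2k)$.
In this section implied constants depend only on $k$, $\Delta$, and $m$, and $C$ is chosen last.
We shall build various objects one after another.
The letter $W$ always denotes a set of $O(\log n)$ vertices that have to be avoided.
For large $C$, Lemma~\ref{lem:connect} therefore applies to every $H-W$ that occurs.

The embedding of $\sigma$ will be altered either at leaves or along unbranched paths of the skeleton.
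Accordingly, fix an admissible word $\omega$ of length $1$ or $2D$.
Two $\omega$-paths are \emph{interchangeable} if they have the same first edge and, when $\omega$ has length $2D$, also the same last edge.
A \emph{switch} is a pair $(P^+,P^-)$ of interchangeable $\omega$-paths.
Its \emph{vector} is $\one_{P^+}-\one_{P^-}\in\mathbb Z^V$, where $\one_P$ is the indicator vector of $V(P)$.
For distinct vertices $u$ and~$v$, a \emph{$(u,v)$-exchanger} with \emph{interior} $I\subset V\setminus\{u,v\}$ is a list of switches $(P_i^+,P_i^-)$ such that the paths $P_i^+$ partition $I\cup\{u\}$ and the paths $P_i^-$ partition $I\cup\{v\}$.

Absorption by exchanging vertices of an embedded tree also appears in~\cite{PSS}; for graphs see~\cite{BMPP}.
Here the links of two vertices may be almost disjoint, so a single switch need not suffice.
As in the lattice methods of Keevash and Mycroft~\cite{KM} and Han~\cite{Han}, we first solve the problem for vectors and ignore disjointness.

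\begin{lemma}\label{lem:vectors}
For all distinct $u,v\notin W$, the vector $\one_u-\one_v$ is the sum of the vectors of at most $D(2\Delta+2)$ switches in $H-W$.
\end{lemma}

\begin{proof}
We work in $H-W$.
Lemma~\ref{lem:connect} gives a path of length $D$ from an ordered edge with first entry $u$ to one with first entry $v$.
Whenever the first entry changes along this path, the old and the new entry lie in a common neighbourhood.
So it suffices to find $2\Delta+2$ switches when $u,v\in N(S)$ for some $S$.
If $\omega$ has length $1$, one switch will do, with first edge formed by $S$ and a third vertex of $N(S)$.

Let $\omega=c_1\dots c_{2D}$.
Suppose that $t<2D$ and that two $[0,t]$-paths $P$ and $P'$ have the same first edge and end on the same $c_{t+1}$-line.
We can append to both the same member of that line, using a vertex outside $V(P)\cup V(P')$, and then continue both in the same way with further new vertices.
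Therefore
\begin{equation}\label{eq:merge}
\one_P-\one_{P'}\text{ is the vector of a switch.}
\end{equation}

Put $c=c_{D+1}$, and let $j>D$ be minimal with $c_{j+1}=c$, so that $j\leq D+\Delta<2D$.
Order $S\cup\{u\}$ and $S\cup\{v\}$ as ordered edges $e_u$ and $e_v$ on a common $c$-line, and fix an ordered edge $a$ disjoint from both.
For $g\in\{e_u,e_v\}$ and $D\leq t\leq j$, Lemma~\ref{lem:connect} gives a $[0,t]$-path $P_t(g)$ from $a$ to $g$.
If $t>D$, then $P_t(g)$ without its last step ends on the $c_t$-line through $g$.
By~\eqref{eq:merge},
\[
\one_{P_t(g)}-\one_{g(c_t)}-\one_{P_{t-1}(g)}
\]
is the vector of a switch.
Sum these vectors over $t=D+1,\dots,j$, and subtract the sum for $e_u$ from the sum for $e_v$.
The letter $c$ occurs exactly once among $c_{D+1},\dots,c_j$, so the result is
\[
\one_u-\one_v-\bigl(\one_{P_j(e_u)}-\one_{P_j(e_v)}\bigr)+\bigl(\one_{P_D(e_u)}-\one_{P_D(e_v)}\bigr).
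\]
As $c_{D+1}=c_{j+1}=c$, both brackets are vectors of switches by~\eqref{eq:merge}.
Since the negative of the vector of a switch is again such a vector, the lemma follows.
\end{proof}

To make the switches disjoint we need pairs of vertices that are easy to exchange.
Let $L(v)$ be the set of $(k-1)$-tuples that form an edge with $v$, so that $|L(v)|\geq n^{k-1}/(2k)$.
Call distinct vertices $u$ and $v$ \emph{similar} if $|L(u)\cap L(v)|\geq n^{k-1}/(8k^2)$.
By inclusion--exclusion, any $4k$ vertices include a similar pair.
Moreover, $\sum_v|L(u)\cap L(v)|\geq n^k/(2k^2)$, so every vertex $u$ is similar to $\Omega(n)$ others.

A \emph{block} $Q$ is a sequence of $k-1$ disjoint vertex sets of size $2D+1$, and $N(Q)$ is the set of vertices that form an edge with every transversal of $Q$.
There are at most $n^q$ blocks, where $q=(k-1)(2D+1)$.

\begin{lemma}\label{lem:blocks}
There is $\beta>0$ with the following properties, where a block $Q$ is called \emph{good} if $|N(Q)|\geq\beta n$.
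\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:many} If $u$ and $v$ are similar, then $u,v\in N(Q)$ for at least $\beta n^q$ good blocks $Q$ that avoid~$W$.
\item\label{it:slot} For every good block $Q$ that avoids $W$ there are a set $I\subset V\setminus W$ and pairwise interchangeable $\omega$-paths $P_x$, one for each $x\in N(Q)\setminus I$, such that $V(P_x)=I\cup\{x\}$.
\end{enumerate}
In particular, similar vertices have an exchanger that consists of one switch and whose interior avoids $W$.
\end{lemma}

\begin{proof}
Every tuple in $L(u)\cap L(v)$ has at least $n/k$ neighbours.
So there are $\Omega(n)$ vertices $w$ with $|L(u)\cap L(v)\cap L(w)|=\Omega(n^{k-1})$.
By a theorem of Erd\H os and supersaturation~\cite{Er,ES}, every $n$-vertex $(k-1)$-graph with $\Omega(n^{k-1})$ edges contains $\Omega(n^q)$ complete $(k-1)$-partite subgraphs with classes of size $2D+1$.
Hence, for some $\beta>0$, there are at least $3\beta n^{q+1}$ pairs $(Q,w)$ with $u,v,w\in N(Q)$.
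At most $\beta n^{q+1}$ of them involve a block that is not good, and only $o(n^q)$ blocks meet $W$.
This gives~\ref{it:many}.

For~\ref{it:slot}, take an abstract $\omega$-path and a vertex $z$ of it that lies outside the first edge and, if $\omega$ has length $2D$, also outside the last edge.
Let $z$ appear in coordinate $c$.
Map the other vertices appearing in coordinate $c$ injectively into $N(Q)\setminus W$, and map those of the remaining $k-1$ coordinates injectively into the $k-1$ classes of $Q$.
Let $I$ be the image, and obtain $P_x$ by mapping $z$ to $x$.
For the last assertion, add $u$ and $v$ to $W$ and combine~\ref{it:many} and~\ref{it:slot}.
\end{proof}

\begin{lemma}\label{lem:exchanger}
For all distinct $u,v\in V$ there is a $(u,v)$-exchanger with $O(1)$ switches whose interior avoids $W$.
\end{lemma}

\begin{proof}
Let $M$ be a large constant.
For $j=1,\dots,M$ choose a vertex $u_j$ similar to $u$ and a different vertex $v_j$ similar to $v$.
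Use Lemma~\ref{lem:vectors} to find a list of switches whose vectors sum to $\one_{u_j}-\one_{v_j}$.
We make these choices so that the vertex sets $Y_j$ of the lists are pairwise disjoint and avoid $W\cup\{u,v\}$.

The lists have only boundedly many isomorphism types.
Passing to a constant fraction of them, we may assume that each list has $r$ switches and that $Y_j=\{y_{j,1},\dots,y_{j,p}\}$, where $y_{j,1}=u_j$, $y_{j,2}=v_j$, and the entry of the $i$th vector of the $j$th list at $y_{j,a}$ does not depend on $j$.
Call $a$ the \emph{index} of $y_{j,a}$.
Since any $4k$ vertices include a similar pair, $p$ applications of Ramsey's theorem leave $r$ lists in which any two vertices of the same index are similar.

For $i=1,\dots,r$ let $(P_i^+,P_i^-)$ be the $i$th switch of the $i$th of these lists.
These switches are vertex-disjoint.
Let $O^+$ and $O^-$ be the sets of vertices at which the sum of their vectors equals $1$ and $-1$, respectively.
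The number of vertices of index $a$ in $O^+$ minus their number in $O^-$ is $1$ for $a=1$, is $-1$ for $a=2$, and is $0$ otherwise.
We can therefore match $O^+\cup\{v\}$ perfectly to $O^-\cup\{u\}$ in similar pairs, where $u$ is matched to a vertex of index $1$ and $v$ to a vertex of index $2$.

For each matched pair $x\in O^+\cup\{v\}$ and $y\in O^-\cup\{u\}$, add a $(y,x)$-exchanger from Lemma~\ref{lem:blocks} whose interior avoids $W$ and everything chosen before.
The first paths of all our switches are now pairwise disjoint, and so are the second paths.
Both families cover $O^+\cup O^-$, and their unions differ only in that the first contains $u$ and the second contains~$v$.
\end{proof}

A chain of exchangers can take in a vertex at one place and release a vertex at any later place.

\begin{lemma}\label{lem:chain}
There are a family $\cP$ of $O(\log n)$ disjoint $\omega$-paths in $H-W$ and a set $A\subset V(\cP)$ meeting every neighbourhood $N(S)$ such that the following holds.
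For all $a\in A$ and $x\in V\setminus V(\cP)$, the paths of $\cP$ can be replaced by interchangeable ones that partition $(V(\cP)\setminus\{a\})\cup\{x\}$.
\end{lemma}

\begin{proof}
All vertices chosen in this proof avoid $W$ and the earlier choices.
In any collection of neighbourhoods, some available vertex lies in at least a $1/(2k)$ fraction of them.
So a greedy choice gives a set $A$ of size $O(\log n)$ that meets every $N(S)$.
Every vertex is similar to some other vertex.
By Lemma~\ref{lem:blocks}\ref{it:many}, for every $X\subset V$ there is therefore an available good block $Q$ with $|N(Q)\cap X|\geq\beta|X|$.
This yields good blocks $Q_1,\dots,Q_p$ with $p=O(\log n)$ and $N(Q_1)\cup\dots\cup N(Q_p)=V$.
Along with each $Q_j$ we choose a set $I_j$ and paths $P_{j,x}$ as in Lemma~\ref{lem:blocks}\ref{it:slot}.

Pick distinct vertices $v_0,\dots,v_{2p-1}$ with $v_{2j-2},v_{2j-1}\in N(Q_j)$, and enumerate $A$ as $v_{2p},\dots,v_\ell$.
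For each $t\in[\ell]$ we take a $(v_{t-1},v_t)$-exchanger.
If $t=2j-1<2p$, it is the switch $(P_{j,v_{t-1}},P_{j,v_t})$, and otherwise it comes from Lemma~\ref{lem:exchanger}.
The interiors are pairwise disjoint and contain none of $v_0,\dots,v_\ell$.
Let $\cP$ consist, for each $t$, of those paths of the $t$th exchanger that partition its interior together with $v_t$.

Given $a=v_b\in A$ and $x\notin V(\cP)$, choose $j$ with $x\in N(Q_j)$.
Replace $P_{j,v_{2j-1}}$ by $P_{j,x}$.
For $t=2j,\dots,b$, replace the paths of the $t$th exchanger by those that cover $v_{t-1}$ instead of~$v_t$.
In total this adds $x$ and removes $v_b$.
\end{proof}

It remains to build these paths into the tree.
We use the fact that a tree has many leaves or many unbranched paths, as in~\cite{Kr}.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
For each admissible word $\omega$ of length $1$ or $2D$, $m$ successive applications of Lemma~\ref{lem:chain} give vertex-disjoint families $\cP_1,\dots,\cP_m$ with sets $A_1,\dots,A_m$.
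They contain at most $C'\log n$ paths in total, where $C'$ does not depend on $\omega$.
Let $N=\lceil C''\log n\rceil$ with $C''$ sufficiently large in terms of $C'$.
Root $\tau$ arbitrarily, and let $f$ be a lowest node whose subtree $\sigma$ has at least $N$ nodes.
Then $|\sigma|\leq2\Delta N$.
Let $\sigma'$ consist of $f$ and the nodes outside~$\sigma$.

A \emph{site} is a downward path in $\sigma$ that either has length $1$ and ends in a leaf, or has length $2D$ and each of its inner nodes has exactly one child.
Every node of $\sigma$ either starts a site of length $2D$ or lies at most $2D$ steps above a leaf or a node with several children.
There are fewer nodes with several children than leaves, so there are $\Omega(N)$ sites.
All but $O(1)$ of them can be \emph{prolonged} upwards by $D$ steps within $\sigma$, and each prolonged site shares a node with only $O(1)$ others.
So we find at least $C'\log n$ sites that have the same word $\omega$ and whose prolongations are pairwise node-disjoint.
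Take the families $\cP_i$ and sets $A_i$ for this word, assign their paths to distinct sites, and discard the other sites.

We reserve the vertices of these paths and embed $\sigma$ from the top down.
The root $f$ is mapped to any ordered edge without reserved vertices, and we proceed greedily, avoiding reserved vertices, with one exception.
As soon as the top node $g$ of a prolonged site is embedded, we use Lemma~\ref{lem:connect} to embed the next $D$ nodes so that they lead from $\phi(g)$ to the first edge of the assigned path.
Here the lemma is applied after deleting all other used or reserved vertices, of which there are $O(\log n)$.
We then map the site onto its assigned path.
This produces an embedding $\phi$ of $\sigma$ whose image $U$ satisfies $A_1,\dots,A_m\subset U\setminus\phi(f)$, and~\ref{it:hit} holds.

For~\ref{it:swap}, apply the replacement of Lemma~\ref{lem:chain} to $\cP_i$, $a_i$, and $x_i$ for every $i\leq j$, and map the sites onto the new paths.
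Passing to an interchangeable path changes only the images of vertices that lie in no node outside the site.
So edges are still mapped to edges, and the image of $f$ is unchanged.
The new paths are pairwise disjoint and cover the same vertices as the old ones, except that $x_1,\dots,x_j$ replace $a_1,\dots,a_j$.
Hence the new map is an embedding with the required image.
\end{proof}

\end{document}
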